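\documentstyle[aps,preprint]{revtex}

\def \beq {\begin{equation}}
\def \eeq {\end{equation}}

\begin{document}

\draft

\title{Global stability, limit cycles and chaos for $N$ conformally coupled scalar fields in flat cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We study spatially flat, homogeneous and isotropic universes containing $N$ massive, conformally coupled scalar fields with a quartic interaction. Lyapunov functions for this model were known only under algebraic relations among the masses and couplings. We show that the empty de Sitter (or Minkowski) fixed point is stable without any such relation. A new Lyapunov function proves that it attracts every expanding solution when the interaction satisfies one inequality, whose constant is optimal. The absence of chaos, by contrast, does depend on the masses. If they are not all equal, then an open set of interactions has an attracting limit cycle and, for $N\ge3$, an open set has a horseshoe of eternally expanding solutions. Two fields suffice for chaos when their mass ratio is large.
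\end{abstract}

\section{Introduction}

Brenig, Figueiredo, Gunzig, Rocha Filho and Saa \cite{B} studied the flat Robertson-Walker solutions of the theory
\beq\label{action}
S=\frac12\int d^4x\sqrt{-g}\left\{-\left(1-\frac{\kappa}{6}|\psi|^2\right)\frac{R}{\kappa}+g^{\mu\nu}\partial_\mu\psi\cdot\partial_\nu\psi-2V(\psi)\right\},
\eeq
where $\psi=(\psi_1,\ldots,\psi_N)$, $\kappa=8\pi G$, and
\beq\label{pot}
V(\psi)=\lambda+\frac12\,\psi\cdot M\psi+f(\psi),\qquad M={\rm diag}(m_1^2,\ldots,m_N^2).
\eeq
Here $f$ is a homogeneous quartic polynomial and $\lambda$ is the vacuum energy. We assume throughout that $m_i>0$ and $\lambda\ge0$.

Extending work on one field \cite{G}, they found a Lyapunov function for the empty fixed point in two cases. In the first, all masses are equal. In the second, $f$ contains only the monomials $\psi_i^2\psi_j^2$, and its coefficients satisfy a sign condition for each pair of fields and an equation for each triple. They took these functions as evidence against chaos in those models, and left the meaning of the conditions open.

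The one-field problem is well understood. Castagnino, Giacomini and Lara \cite{CGL} proved that the field decays when $f=\lambda=0$, and proposed matter and radiation domination as possible late regimes. Faraoni, Jensen and Theuerkauf \cite{FJT} excluded chaos in flat one-field scalar-tensor cosmology, using the monotonicity of the Hubble function in the Einstein frame. Late-time theorems for one field with a non-negative potential can be found in \cite{R,L}. Einstein-frame arguments do not follow a solution across the surface where the coefficient of $R$ vanishes. On the side of irregular behavior, the one-field equations are generically non-integrable \cite{MPSS}, and transient chaos has been reported for two minimally coupled fields \cite{EM}. Neither fact gives recurrent motion in an expanding flat universe.

In this paper we treat stability and chaos separately, because they turn out to need different hypotheses. In Section II we remove all the conditions of \cite{B} from the stability result, and obtain global attraction for arbitrary masses under one inequality on $f$. In Section III we prove that equal masses are necessary and sufficient for excluding recurrent motion for every $f$. In Section IV we construct chaotic solutions with two fields, the smallest possible number. To our knowledge, these are the first proofs of limit cycles and of persistent chaos in the flat model (\ref{action}).

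\section{The Lyapunov function}

We use units with $\kappa=6$ and the metric $ds^2=dt^2-a^2(t)\,d{\bf x}^2$. Put $H=\dot a/a$ and
\beq
T(\psi)=4V-\psi\cdot\nabla V=4\lambda+\psi\cdot M\psi,\qquad \Phi(\psi)=\nabla V+T\psi .
\eeq
The Klein-Gordon and trace equations of \cite{B} are
\beq\label{sys}
\ddot\psi+3H\dot\psi+\Phi(\psi)=0,\qquad \dot H=T-2H^2,
\eeq
and the energy constraint is
\beq\label{con}
{\cal C}\equiv H^2-|p|^2-2V=0,\qquad p=\dot\psi+H\psi .
\eeq
Equations (\ref{sys}) imply $\dot p=-2Hp-\nabla V$, and hence $\dot{\cal C}=-4H{\cal C}$. Two consequences will be used repeatedly.

First, a solution of (\ref{sys}) that is bounded for all real $t$ and has $\inf H>0$ satisfies the constraint automatically. Otherwise ${\cal C}$ would be unbounded in the past.

Second, $\dot H\ge-2H^2$, so $H$ stays positive once it is positive. We call a solution of (\ref{sys}) and (\ref{con}) with $H>0$ {\em expanding}. The {\em vacuum} is the fixed point $\psi=\dot\psi=0$, $H=\sqrt{2\lambda}$.

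We now prove the following, for every $N$ and all masses.

\medskip\noindent
{\bf Theorem 1.} {\em (a) For every $f$, the vacuum is asymptotically stable among solutions with $H\ge0$.

(b) If
\beq\label{g}
f(\psi)\ge-\frac14\,|\psi|^2\,\psi\cdot M\psi\qquad\mbox{for all }\psi ,
\eeq
then every expanding solution exists for all future time and converges to the vacuum. For no choice of masses can $1/4$ be replaced by a larger constant. For equal masses, (\ref{g}) is also necessary.

(c) If $\lambda=0$, every expanding solution that converges to the vacuum satisfies
\beq\label{dust}
H=\frac{2}{3t}+O(t^{-2}),\qquad a=a_\infty t^{2/3}\left(1+O(t^{-1})\right),\qquad |\psi|+|\dot\psi|=O(t^{-1}).
\eeq}

Part (a) is elementary. On the constraint surface,
\beq\label{Hdot}
\dot H=-2|p|^2-\psi\cdot\nabla V .
\eeq
Choose $r>0$ such that $\psi\cdot\nabla V>0$ for $0<|\psi|\le r$. In this ball $V>\lambda$ away from the origin. Therefore $H^2-2\lambda=|p|^2+2(V-\lambda)$ is positive definite there, and it does not increase when $H\ge0$. Since $2V\le H^2$, the region
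\beq
|\psi|<r,\qquad H\ge0,\qquad H^2<2\min_{|\psi|=r}V
\eeq
is forward invariant. In it, $\dot H$ vanishes only at the vacuum, so LaSalle's principle proves (a).

Condition (\ref{g}) allows $V$ to be unbounded below, and then $H$ need not be monotone. We use instead
\beq\label{L}
L=\frac{|\psi|^2-1}{\sqrt H},
\eeq
which is regular across $|\psi|=1$. By (\ref{sys}),
\[
H^{3/2}\dot L=2H\,\psi\cdot\dot\psi+(|\psi|^2-1)H^2-\frac12(|\psi|^2-1)T .
\]
By (\ref{con}), the first two terms add up to $-|\dot\psi|^2-2V$. Hence
\beq\label{Ldot}
\dot L=-H^{-3/2}\left(|\dot\psi|^2+\frac12\,\psi\cdot\Phi\right),\qquad
\psi\cdot\Phi=\psi\cdot(M+4\lambda)\psi+4f+|\psi|^2\,\psi\cdot M\psi .
\eeq
Under (\ref{g}), $\psi\cdot\Phi$ is positive definite and $L$ does not increase.

Along an expanding solution we therefore have $|\psi|^2\le1+C_1\sqrt H$, with a constant $C_1\ge0$ fixed by the data. The trace equation gives $\dot H\le C_2(1+\sqrt H)-2H^2$, so $H$ is bounded. Then $\psi$ is bounded, and by (\ref{con}) so is $\dot\psi$. The solution thus exists for all future time. There are two cases.

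If $L$ is bounded below, (\ref{Ldot}) shows that $|\dot\psi|^2+\frac12\psi\cdot\Phi$ is integrable in time. Its derivative is bounded, so it tends to zero. Thus $\psi,\dot\psi\to0$, and the constraint gives $H\to\sqrt{2\lambda}$.

If $L\to-\infty$, then $H\to0$, because $L\ge-H^{-1/2}$. On the invariant limit set we have $T=\dot H+2H^2=0$. This forces $\lambda=0$ and $\psi\equiv0$, so the limit is again the vacuum.

For the optimality, note that every zero $\psi\ne0$ of $\Phi$ gives an expanding fixed point, with $H=\sqrt{T/2}$. If $f=-\frac{k}{4}|\psi|^2\psi\cdot M\psi$ with $k>1$, there is such a zero on the $i$th axis, at $\psi_i^2=(m_i^2+4\lambda)/((k-1)m_i^2)$. If all masses equal $m$ and (\ref{g}) fails, let $n$ minimize $f$ on the unit sphere. Then $\nabla f(n)=4f(n)n$ and $4f(n)+m^2<0$, so $\Phi(rn)=0$ for $r^2=-(m^2+4\lambda)/(4f(n)+m^2)$. This completes (b).

For (c) we remove the oscillating part of $H$ by a correction of the kind used in averaging theory. Let $K=H+\frac12\psi\cdot p$. We have $\frac{d}{dt}(\psi\cdot p)=|p|^2-3H\psi\cdot p-\psi\cdot\nabla V$. Combining this with (\ref{con}) and (\ref{Hdot}) for $\lambda=0$ gives
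\beq
\dot K=-\frac32K^2+\frac38(\psi\cdot p)^2-3f .
\eeq
Near the vacuum the constraint gives $|\psi|+|p|=O(H)$. Hence $K=H+O(H^2)$ and $\frac{d}{dt}K^{-1}=\frac32+O(K^2)$. It follows first that $K=O(1/t)$ and then that $K^{-1}=\frac32t+O(1)$. This proves (\ref{dust}). In particular, the radiation-dominated regime proposed in \cite{CGL} does not occur.

\section{The limit cycles and the horseshoes}

When (\ref{g}) fails, expanding solutions may avoid the vacuum. We now show that what they can do depends on the masses. By a horseshoe we mean a suspended Smale horseshoe, which is a compact hyperbolic invariant set of positive topological entropy.

\medskip\noindent
{\bf Theorem 2.} {\em Fix $N\ge2$, $\lambda\ge0$ and the masses.

(a) If all masses are equal, then for every $f$ each bounded expanding solution accumulates only at fixed points.

(b) If they are not all equal, then for a non-empty open set of $f$ there is an attracting, non-stationary periodic solution with $H>0$.

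(c) If they are not all equal and $N\ge3$, then for a non-empty open set of $f$ there is a horseshoe of solutions with $H>0$.}
\medskip

Part (a) follows from the function of \cite{B}. If $M=m^2I$, then
\[
E=\frac12|\dot\psi|^2+V+2\lambda|\psi|^2+\frac14m^2|\psi|^4
\]
satisfies $\dot E=-3H|\dot\psi|^2$. Thus $H\dot\psi=0$ on the limit set. If $\dot\psi\ne0$ on an interval, then $H=0$ there, so $T=0$ and $\psi=0$, a contradiction. Hence $\psi$ is constant on each orbit of the limit set. For constant $T$, the only bounded complete solution of $\dot H=T-2H^2$ with $H\ge0$ is constant. This proves (a).

For (b) and (c), label the fields so that $m_1<m_2$. Both sets will be constructed arbitrarily close to a fixed point with $T>0$. If $f$ does not depend on some $\psi_j$, that field can be set to zero. Its linearization at the fixed point is a damped oscillator of stiffness $m_j^2+T>0$, which adds only stable eigenvalues. It is therefore enough to prove (b) for $N=2$ and (c) for $N=3$.

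Use the coordinates $x=(\psi_1+\psi_2)/\sqrt2$, $y=(\psi_2-\psi_1)/\sqrt2$, $z=\psi_3$, and write
\beq
f=\varphi_0x^4+x^3\varphi_1+x^2\varphi_2+x\varphi_3+\varphi_4 ,
\eeq
where $\varphi_k$ is an arbitrary form of degree $k$ in $(y,z)$. Given $r>0$, we choose $\varphi_0$ and $\varphi_1$ so that $\Phi$ vanishes at $\psi_*=(r,0,0)$. This is a fixed point with $H_*=\sqrt{T(\psi_*)/2}$. We put $\Gamma=3H_*$.

Three facts determine $A=D\Phi(\psi_*)$. The matrix $A-2\psi_*(M\psi_*)^{\rm T}$ is symmetric. Euler's identity and $\Phi(\psi_*)=0$ give $A\psi_*=-2(M+4\lambda)\psi_*$. The choice of $\varphi_2$ makes the $(y,z)$ block an arbitrary symmetric matrix. Therefore
\beq\label{A}
A=\left(\begin{array}{ccc}-b&(r^2-1)c&0\\-c&\sigma_1&\sigma_3\\0&\sigma_3&\sigma_2\end{array}\right),\qquad b=m_1^2+m_2^2+8\lambda,\qquad c=m_2^2-m_1^2,
\eeq
with free $\sigma_1,\sigma_2,\sigma_3$. For $N=2$ we delete the last row and column. Since $c\ne0$, we can fix $r$ so large that
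\beq
Q\equiv(r^2-1)c^2>b^2 .
\eeq
The linearization of (\ref{sys}) is block triangular. Its eigenvalues are $-4H_*$ and the roots $\zeta$ of $\det(\zeta^2+\Gamma\zeta+A)=0$.

Consider $N=2$. With $w=\zeta^2+\Gamma\zeta$, the characteristic equation is
\beq\label{char}
\sigma_1=-w-\frac{Q}{w-b}.
\eeq
Since $Q>b^2$, there is a unique $\omega>0$ with $(\omega^2+b)^2+\Gamma^2\omega^2=Q$. For $\sigma_1=b+2\omega^2$, the four roots are $\pm i\omega$ and $-\Gamma\pm i\omega$. Differentiating (\ref{char}) at $\zeta=i\omega$, where $|w-b|^2=Q$, gives
\beq
{\rm Re}\,\frac{d\sigma_1}{d\zeta}=-\frac{2\Gamma\omega^2}{Q}\left(\Gamma^2+2\omega^2+2b\right)<0 .
\eeq
Hence ${\rm Re}\,(d\zeta/d\sigma_1)<0$, and the imaginary pair crosses the axis transversally.

Now add $\nu y^4/4$ to $f$. This leaves the linear and quadratic terms at the fixed point unchanged, and adds $-\nu y^3$ to $\ddot y$. A change of $\sigma_1$ adds $-y\,\delta\sigma_1$ to the same equation. The standard formula for the first Lyapunov coefficient \cite{K} therefore shows that this coefficient changes by
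\beq
\frac{3\nu}{\omega}\,|q_y|^2\,{\rm Re}\,\frac{d\zeta}{d\sigma_1},
\eeq
where $q_y$ is the $y$ component of the critical eigenvector. We have $q_y\ne0$ because $c\ne0$, so the coefficient is negative for large $\nu$. By Hopf's theorem there is a hyperbolic attracting cycle for $\sigma_1$ slightly below $b+2\omega^2$. It persists under small changes of $f$ and satisfies the constraint automatically. This proves (b).

For (c) we produce a triple zero eigenvalue and rescale its unfolding to the Michelson equation
\beq\label{mich}
U'''+U'+\frac12U^2=c_0^2 .
\eeq
This route to chaos is that of Ib\'a\~nez and Rodr\'\i guez \cite{IR}. Our task is to realize it within the potentials (\ref{pot}).

We use two published results. Wilczak \cite{W} proved, with computer assistance, that for some $c_0>0$ equation (\ref{mich}) has homoclinic orbits to the fixed points $U=\pm\sqrt2c_0$. Shilnikov's theorem \cite{S} gives a horseshoe near a homoclinic orbit of a three-dimensional saddle-focus whenever the real eigenvalue exceeds, in modulus, the real part of the complex pair. For (\ref{mich}) the ratio is $2$, since the eigenvalues sum to zero. Thus (\ref{mich}) has a horseshoe for this $c_0$, and the horseshoe survives $C^1$-small perturbations.

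Put $\Delta=\sigma_1\sigma_2-\sigma_3^2$. The coefficients of the characteristic polynomial of (\ref{A}) are, up to sign,
\beq\label{coef}
\sigma_1+\sigma_2-b,\qquad \Delta-b(\sigma_1+\sigma_2)+Q,\qquad Q\sigma_2-b\Delta .
\eeq
They all vanish when
\beq
\sigma_1+\sigma_2=b,\qquad \sigma_2=\frac{b(b^2-Q)}{Q},\qquad \sigma_3^2=\frac{(Q-b^2)^3}{Q^2}>0 .
\eeq
At this point $A$ is nilpotent. It is tridiagonal with non-zero off-diagonal entries, so it has a single Jordan block. Its right and left null vectors $k$ and $\ell$ have non-zero first components. The first row and column of $A$ then show that $k_2\ell_2\ne0$. Adding $\tau xy^3$ to $f$ leaves $A$ unchanged and adds $6\tau r\ell_2k_2^2$ to $\ell\cdot D^2\Phi(k,k)$. We fix $\tau$ so that
\beq\label{nd}
\ell\cdot D^2\Phi(k,k)\ne0 .
\eeq

The map (\ref{coef}) is affine and invertible in the variables $(\sigma_1+\sigma_2,\Delta,\sigma_2)$, which are local coordinates because $\sigma_3\ne0$. We can therefore choose the $\sigma_i$ as smooth functions of a small parameter $\rho^2$ so that $A$ has eigenvalues $0$ and $\rho^2\mp i\Gamma\rho$. The corresponding roots $\zeta$ are $0,\pm i\rho$ and three roots near $-\Gamma$. As a second parameter we add $\nu x^4/4$ to $f$.

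For small $(\rho^2,\nu)$ there is an attracting three-dimensional center manifold, of any prescribed finite smoothness. It is a graph $\dot\chi=Z(\chi)$, $H=H(\chi)$ over $\chi=\psi-\psi_*$. For $\nu=0$, its linear part is
\[
J=DZ(0)=\frac12\left(-\Gamma+\sqrt{\Gamma^2-4A}\right).
\]
For $\rho=0$ this is a single nilpotent block with the same null vectors as $A$. Let $u$ be a linear function of $\chi$ with $u(k)=1$. Then $(u,\dot u,\ddot u)$ are local coordinates, and the flow becomes a third-order equation
\beq\label{jerk}
\frac{d^3u}{dt^3}=G(u,\dot u,\ddot u;\rho^2,\nu)=-\rho^2\dot u+\kappa_0\nu+\kappa_1u^2+\cdots .
\eeq
Give $u,\dot u,\ddot u,\rho,\nu$ the weights $3,4,5,1,6$. The omitted terms have weight at least $7$, because for $\nu=0$ the origin is fixed and has eigenvalues $0,\pm i\rho$.

We check that $\kappa_0\kappa_1\ne0$. Invariance of the manifold means $(DZ+3H)Z=-\Phi$. Set $\rho=0$ and restrict to $\dot u=\ddot u=0$. There $\chi=uk+O(u^2+|\nu|)$ and $Z=G\,\partial\chi/\partial\ddot u$. At the origin $J^2\,\partial\chi/\partial\ddot u=k$, so $\partial\chi/\partial\ddot u$ is not in the range of $J$ and is not annihilated by $\ell$. Applying $\ell$ to the invariance equation shows that $G$ equals a non-vanishing factor times
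\[
\ell\cdot\Phi=\nu r^3\ell_1+\frac12u^2\,\ell\cdot D^2\Phi(k,k)+O\left(|u|^3+|u\nu|+\nu^2\right).
\]
Both displayed coefficients are non-zero, the second by (\ref{nd}).

Finally put $u=-\rho^3U/(2\kappa_1)$ and $\nu=-\rho^6c_0^2/(2\kappa_0\kappa_1)$, and use $\rho t$ as the time. As $\rho\to0$, equation (\ref{jerk}) converges to (\ref{mich}) in $C^1$ on compact sets. It therefore has a horseshoe for small $\rho>0$. The directions normal to the center manifold contract, so this set is hyperbolic for (\ref{sys}) and persists under small changes of $f$. On it $H$ is close to $H_*$, so the constraint holds. This proves (c).

\section{The two-field horseshoe}

For $N=2$, at least two of the four roots $\zeta$ have negative real part, since the roots come in pairs with sum $-\Gamma$. The preceding local construction is therefore unavailable. We use instead a singular limit in which the heavier field makes a train of pulses of two different heights.

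\medskip\noindent
{\bf Theorem 3.} {\em There are absolute constants $C_0$ and $n$ with the following property. Let $N=2$ and $m_2^2\ge C_0(m_1^2+\lambda)$. For a non-empty open set of $f$, there is a compact invariant set of expanding solutions with positive topological entropy. For every sequence $(j_k)\in\{1,2\}^{\bf Z}$, this set contains a solution in which $\psi_2$ makes pulses of type 1 (low) and type 2 (high) in the following order: $j_k$, then $n$ pulses of type 2, then $j_{k+1}$, and so on.}
\medskip

We first choose the potential. Define $\gamma,\Omega>0$ by
\beq
\gamma^6=\frac{m_1^2+2\lambda}{2(m_2^2+4\lambda)},\qquad \Omega^2=2\gamma^4(m_2^2+4\lambda).
\eeq
Let $\epsilon$ be a small absolute constant, to be fixed below. We take $C_0=\epsilon^{-24}$, which ensures $\gamma\le\epsilon^4$. Let
\beq\label{f2}
f=-\frac{\beta_1}{4}\psi_1^4-\frac{\beta_2}{2}\psi_1^2\psi_2^2+\frac{\beta_3}{3}\psi_1\psi_2^3 ,
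\eeq
with
\begin{eqnarray*}
&&\beta_1=m_1^2+\frac12\left(m_1^2+4\lambda+\epsilon^2\gamma^4\Omega^2\right),\qquad \beta_2=m_1^2+\frac12\left(m_2^2+4\lambda\right),\\
&&\beta_3=\frac{\Omega^2}{\sqrt2\,y_0},\qquad y_0^2=\frac{\epsilon\gamma^4\Omega^2}{3(m_2^2-\beta_2)}=O(\epsilon\gamma^8).
\end{eqnarray*}
For this interaction,
\begin{eqnarray*}
\Phi_1&=&(m_1^2+4\lambda)\psi_1+(m_1^2-\beta_1)\psi_1^3+(m_2^2-\beta_2)\psi_1\psi_2^2+\frac13\beta_3\psi_2^3,\\
\Phi_2&=&(m_2^2+4\lambda)\psi_2+(m_1^2-\beta_2)\psi_1^2\psi_2+\beta_3\psi_1\psi_2^2+m_2^2\psi_2^3 .
\end{eqnarray*}
Substitute $\psi_1=\sqrt2(1+\gamma^4X)$, $\psi_2=y_0Y$ and $H=\Omega h$, and let a prime denote the derivative with respect to $s=\Omega t$. We have $2m_1^2+4\lambda=2\gamma^2\Omega^2$ and $m_2^2/\Omega^2=O(\gamma^{-4})$. For bounded $X$ and $Y$, equations (\ref{sys}) become
\begin{eqnarray}
Y''+3hY'&=&XY-Y^2+O(\gamma^4),\nonumber\\
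X''+3hX'&=&\epsilon^2-\frac{\epsilon}{3}Y^2+O(\gamma^2),\label{res}\\
h'&=&2\gamma^2-2h^2+O(\gamma^4).\nonumber
\end{eqnarray}
These error bounds remain true for all quartics close enough to (\ref{f2}). Nothing else about $f$ will be used, so the conclusion holds on an open set.

Put $v=X'/\epsilon$ and work in the region $|X|,|Y|,|Y'|,|v|\le10$, $|h-\gamma|\le\gamma^2$. By the last equation of (\ref{res}), no solution leaves it through the faces $h=\gamma\pm\gamma^2$. In this region
\begin{eqnarray}
Y''&=&XY-Y^2-3\gamma Y'+O(\gamma^2),\nonumber\\
X'&=&\epsilon v,\qquad v'=\epsilon-\frac13Y^2-3\gamma v+O(\gamma^2/\epsilon).\label{HH}
\end{eqnarray}
This is a weakly damped system of H\'enon-Heiles type with indefinite kinetic energy. Define
\beq\label{en}
e=\frac{1}{3\epsilon}\left(Y'^2-XY^2+\frac23Y^3\right),\qquad {\cal E}=e+X-\frac12v^2 .
\eeq
Then
\beq\label{drift}
e'=-\frac13vY^2+O(\epsilon^3),\qquad {\cal E}'=-\frac{3\gamma}{\epsilon}\left(\frac23Y'^2-\epsilon v^2\right)+O(\gamma^2/\epsilon).
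\eeq
In particular, ${\cal E}$ changes by $O(\epsilon^2)$ over times of order $1/\epsilon$.

For $\epsilon=0$ and $X>0$, the first equation of (\ref{HH}) has the homoclinic pulse $Y_0=\frac32X\,{\rm sech}^2(\sqrt X s/2)$, with
\beq\label{int}
\int_0^\infty Y_0^2\,ds=3X^{3/2},\qquad \int_0^\infty Y_0'^2\,ds=\frac35X^{5/2}.
\eeq
Each half of a pulse lowers $v$ by $X^{3/2}$. Between pulses, $(X,v)$ moves near the parabola $X={\cal E}+v^2/2$. A pulse returns the motion to the same parabola if it reverses $v$, that is, if
\beq\label{cubic}
X^3=2(X-{\cal E}).
\eeq
The symbols will be the two positive roots of this equation.

Let ${\cal E}_*=\frac25\sqrt{6/5}\approx0.438$. At this energy, (\ref{cubic}) has the simple positive roots
\[
X_1=\frac{\sqrt{22}-\sqrt6}{2\sqrt5}\approx0.501,\qquad X_2=\sqrt{6/5}\approx1.095 .
\]
Continue them as functions $X_j({\cal E})$ on $|{\cal E}-{\cal E}_*|\le3d$, for a small fixed $d$. Define
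\beq
w_j=X_j^{3/2},\qquad W_j=\frac45X_j^{5/2}-\frac23X_j^{9/2}.
\eeq
For $d$ small enough, $0.3<w_j<1.2$ and $w_2>1$. Direct computation gives
\beq\label{W}
W_2({\cal E}_*)=0,\qquad \frac{dW_2}{d{\cal E}}=2w_2>2 .
\eeq

Call a point with $Y'=0$ and $Y\ge1/2$ an {\em apex}. For small $\theta>0$, let $B_j$ be the set of apexes in our region with
\[
|{\cal E}-{\cal E}_*|\le3d,\qquad |X-X_j({\cal E})|\le\theta,\qquad |v|\le\theta .
\]
By (\ref{en}), $Y=\frac32X+O(\epsilon)$ and $Y''<0$ on $B_j$. The function
\beq
e_+={\cal E}-X+\frac12\left(v-X^{3/2}\right)^2
\eeq
is $O(\theta)$ on $B_j$. A {\em $j$-arc} is a path in $B_j$ with $e_+\le-\theta^2$ at one end and $e_+\ge\theta^2$ at the other. The next statement is a stretching property of the kind used for topological horseshoes \cite{KY}. The function $e_+$ plays the role of a Melnikov function.

\medskip\noindent
{\bf Lemma.} {\em Let $\theta$ be small, and let $\epsilon$ be small depending on $\theta$. Let $i,j\in\{1,2\}$. Every $i$-arc on which $|{\cal E}-{\cal E}_*|\le2d$ has a subarc whose next apexes form a $j$-arc. These apexes are reached inside our region, after a time between $1/(2\epsilon)$ and $4/\epsilon$. In this passage ${\cal E}$ changes by
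\beq\label{step}
-\frac{3\gamma}{\epsilon}\left[\frac{W_i({\cal E})+W_j({\cal E})}{2}+O(\theta)\right].
\eeq}

In the proof, the constants in $O(\cdot)$ are absolute. We put $\eta=\theta^2$ and take $\epsilon$ so small that all errors which vanish with $\epsilon$ are below $\eta^2$.

{\em Leaving the apex.} On bounded intervals of $s$, the solution converges uniformly to the pulse $Y_0$ as $\epsilon\to0$. The part of the pulse with $Y_0\le\eta$ contributes $O(\eta^2)$ to (\ref{int}). Thus $Y$ decreases to $\eta$ in a time bounded independently of $\epsilon$. At that moment $v=v(0)-X^{3/2}+O(\eta^2)$, and by (\ref{en}) $e=e_++O(\eta^2)$.

{\em The strip $|Y|\le\eta$.} Follow the solution until it leaves the strip, or for a time $3/\epsilon$ if it has not left by then. Call this duration $D/\epsilon$. As long as $X\ge1/4$ and the solution is in our region, $e$ is bounded. Hence $|Y'|=O(\eta)$, and
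\[
(YY')'\ge\frac18\left(Y^2+Y'^2\right)-O(\epsilon^4).
\]
Integration gives
\beq\label{hyp}
\int\left(Y^2+Y'^2\right)ds=O(\eta^2).
\eeq
By (\ref{drift}) and (\ref{HH}), $e$ changes by only $O(\eta^2)$ in the strip, and $v$ grows by $\epsilon$ times the elapsed time, up to $O(\eta^2)$. It follows that $|v|\le3$ and that $X={\cal E}-e+v^2/2$ lies between $1/3$ and $6$. So the assumptions just made hold throughout. Also $\epsilon|e|=O(Y^2+Y'^2)$, and (\ref{hyp}) yields
\beq\label{De}
D\,\min|e|=O(\eta^2).
\eeq

On $|Y|=\eta$ we have $Y'^2=XY^2-\frac23Y^3+O(\epsilon)>0$. The exit is therefore transversal. So $D$ is continuous along the arc, and the side of exit is locally constant where $D<3$.

At the two ends of the arc $|e|\ge\theta^2/2$ throughout the strip, so $D=O(\theta^2)$ by (\ref{De}). Where $e<0$, $Y$ cannot vanish, and the exit is at $Y=\eta$. Where $e>0$, $Y'$ cannot vanish in the strip, and the exit is at $Y=-\eta$. Start from the end with $e_+<0$ and move along the arc. Since the other end exits on the other side, $D$ must reach $3$. Until it first does so, the exit is at $Y=\eta$.

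Let $w$ be the value of $v$ at the exit. Then $w=-w_i+D+O(\theta)$, so on this part of the arc $w-w_j$ passes from below $-1/2$ to above $1/2$. Choose a subarc on which $|w-w_j|\le\theta^{3/2}$, with the values $\pm\theta^{3/2}$ taken at its ends. On it $D\ge1/2$, so (\ref{De}) gives $e=O(\eta^2)$ throughout the strip.

{\em The next apex.} After the exit, the solution follows the rising half of a pulse. It reaches an apex transversally, in bounded time, with
\beq\label{new}
X={\cal E}+\frac12w^2+O(\eta^2),\qquad v=w-X^{3/2}+O(\eta^2).
\eeq
The function $w-({\cal E}+w^2/2)^{3/2}$ vanishes at $w_j$, where its derivative is $1-\frac32X_j^2\ne0$. Hence $v$ and $X-X_j$ are $O(\theta^{3/2})$, and the new apex lies in $B_j$. At the two ends of the subarc, $v$ has opposite signs and $|v|$ is bounded below by a constant times $\theta^{3/2}$. By (\ref{new}), $e_+=-2vX^{3/2}+O(\eta^2)$ at the new apex. The new apexes thus form a $j$-arc.

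{\em The energy.} Over the whole passage, (\ref{int}) and (\ref{hyp}) give
\[
\frac23\int Y'^2ds=\frac25\left(X_i^{5/2}+X_j^{5/2}\right)+O(\theta),\qquad \int\epsilon v^2ds=\frac13\left(w_i^3+w_j^3\right)+O(\theta).
\]
Inserting these in (\ref{drift}) gives (\ref{step}), and the lemma is proved.

To iterate the lemma we must keep ${\cal E}$ in range. Start with a 2-arc on which $|{\cal E}-{\cal E}_*|\le d$. One is obtained by taking ${\cal E}={\cal E}_*$, $X=X_2$, $h=\gamma$ and letting $v$ run over $[-\theta,\theta]$. Apply the lemma $n+1$ times, with target types $j,2,\ldots,2$. The result is a 2-arc, and the energy has changed by
\beq\label{block}
-\frac{3\gamma}{\epsilon}\left[W_j({\cal E})+nW_2({\cal E})+O(n\theta)\right].
\eeq
By (\ref{W}), $W_2$ has the sign of ${\cal E}-{\cal E}_*$, and $|W_2|\ge d$ when $|{\cal E}-{\cal E}_*|\ge d/2$.

Fix $n$ with $nd>2\max|W_j|$. Then fix $\theta$ so that the error term in (\ref{block}) is less than $nd/2$. Finally fix $\epsilon$ so that the lemma holds and ${\cal E}$ varies by less than $d/2$ during the $n+1$ passages. Whenever $|{\cal E}-{\cal E}_*|\ge d/2$, the change (\ref{block}) points toward ${\cal E}_*$, for either value of $j$. The condition $|{\cal E}-{\cal E}_*|\le d$ is therefore reproduced after each block.

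Every finite sequence of blocks is thus realized by a solution. Shift these solutions in time and pass to a limit, using compactness and the transversality of the apexes. This realizes every bi-infinite sequence. The limiting solutions are bounded and have $H\ge\Omega(\gamma-\gamma^2)>0$, so they satisfy the constraint.

Their closure is a compact invariant set. Its apexes lie in the disjoint compact sets $B_1$ and $B_2$, and form a cross-section with continuous, bounded return time. The itinerary maps this section continuously onto a subshift containing all the sequences above. The return map therefore has entropy at least $(\log2)/(n+1)$, and the flow has positive entropy. This proves Theorem 3.

\section{Conclusion}

The conditions of \cite{B} are not needed for stability. The vacuum is always locally stable, and under (\ref{g}) it attracts every expanding solution, whatever the masses. Some condition is needed to exclude chaos. For $N\ge2$, equality of the masses is necessary and sufficient to exclude limit cycles for every interaction. For $N\ge3$ the same is true of horseshoes.

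The role of the masses can be read from the equations. The curvature exerts the force $-T\psi$ on the fields, and this force is a gradient only when the masses are equal. Whether it can sustain oscillations depends on the sign of $F=1-|\psi|^2$. For $F>0$, the Hubble function of the Einstein frame obeys the familiar monotonicity law
\beq
\frac{d}{dt}\,\frac{HF-\psi\cdot\dot\psi}{F^{3/2}}=-\frac{3}{F^{5/2}}\left[F|\dot\psi|^2+(\psi\cdot\dot\psi)^2\right],
\eeq
which forbids non-stationary recurrence inside that region. For $N=1$ the bracket equals $\dot\psi^2$ everywhere. For $N\ge2$ it becomes indefinite when $F<0$.

All our recurrent solutions lie in $F<0$, where the effective gravitational constant is negative, and their potentials are unbounded below. They mark the limits of no-chaos statements for the model, and are not proposed as descriptions of the observed universe. We have not determined whether two fields of nearly equal mass can be chaotic.

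\end{document}
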